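\documentclass{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sm}{\setminus}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{A short proof of MacDonald's embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a factor code $\pi: X \to Y$ on a mixing shift of finite type, MacDonald characterized the subshifts $Z$ of entropy less than that of $Y$ for which some sliding block code $\psi: Z \to X$ makes $\pi \circ \psi$ injective. We give a short, self-contained proof of this theorem. It consists of a single marker construction, in which the block that signals the markers is found by the pigeonhole principle. No auxiliary subshifts are built, and Krieger's embedding theorem is obtained as a special case rather than assumed.
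\end{abstract}

\section{Introduction}\label{intro-sec}

A communication channel in the sense of Shannon \cite{shannon} can lose information without making any random errors, simply by sending different inputs to the same output. In symbolic dynamics such a channel is a factor code $\pi: X \to Y$, and a source of messages is a subshift $Z$. To transmit the source with zero error is to find a sliding block code $\psi: Z \to X$ such that each $z$ can be recovered from $\pi(\psi(z))$.

MacDonald determined when this is possible below the entropy of the output, and the purpose of this paper is to simplify the proof. Write $h$ for topological entropy and $q_n(Z)$ for the number of points of least period $n$ in $Z$. Write $R_n(\pi)$ for the set of points of least period $n$ in $Y$ that have a $\pi$-preimage of least period $n$, and let $r_n(\pi) = |R_n(\pi)|$.

\begin{thm}[MacDonald \cite{macdonald}]\label{main-thm}
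Suppose that $\pi: X \to Y$ is a factor code from a mixing shift of finite type onto a mixing sofic shift, and that $Z$ is a subshift with $h(Z) < h(Y)$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
    \item $X$ contains a subshift $Z'$, conjugate to $Z$, on which $\pi$ is injective;
    \item $q_n(Z) \leq r_n(\pi)$ for all $n \geq 1$.
\end{enumerate}
\end{thm}

Taking $\pi$ to be the identity gives Krieger's embedding theorem, which our argument therefore reproves.

\begin{thm}[Krieger \cite{krieger82}]\label{krieger-thm}
A subshift $Z$ embeds into a mixing shift of finite type $Y$ with $h(Z) < h(Y)$ if and only if $q_n(Z) \leq q_n(Y)$ for all $n \geq 1$.
\end{thm}

One direction of Theorem~\ref{main-thm} is immediate. An injective shift-commuting map preserves least periods, so under (i) the code $\pi$ maps the $q_n(Z)$ points of least period $n$ in $Z'$ injectively into $R_n(\pi)$. For the converse it suffices to construct a sliding block code $\psi: Z \to X$ with $\pi \circ \psi$ injective, since $Z' = \psi(Z)$ then satisfies (i).

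The construction follows the plan of \cite{krieger82, macdonald}. Markers cut each point of $Z$ into segments, which are either short or periodic. At the start of each segment we transmit a fixed block, called a stamp as in \cite{macdonald}. On the rest of the segment we transmit part of a periodic point, taken from one of the sets $R_n(\pi)$, that identifies the contents of the segment. This is done in Section~\ref{sec-code}. The receiver can locate the segments provided that the stamp cannot overlap itself and its middle part occurs in none of the periodic points used.

The difficulty is to find such a stamp while keeping enough periodic points available, including all those of small period, where (ii) may be an equality. Our simplification lies here. For a stamp of length $\ell$, the code uses only periods $n \leq 2\ell^4$. A point of period $n$ contains at most $n$ blocks of any given length, so at most $2n$ blocks of that length occur in more than half of the points of $R_n(\pi)$. Hence only polynomially many stamps are unsuitable, while there are exponentially many to choose from. Section~\ref{sec-count} gives the details.

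We know of three earlier treatments. The original proof \cite{macdonald} enlarges $Z$ to a shift of finite type, approximates $Y$ from inside using a theorem of Marcus \cite{marcus}, constructs a mixing shift of finite type in $X$ whose image is large but proper, and codes through two intermediate subshifts. Marcus, Meyerovitch, Thomsen and Wu \cite[Section 3]{mmtw} give a simpler proof, which also covers irreducible $X$. They estimate the entropy lost by forbidding a long power of a block, build a shift of finite type of nearly full entropy on which $\pi$ is injective, enlarge it by one periodic orbit at a time, and then apply Theorem~\ref{krieger-thm}. Krieger \cite{krieger25} gives a compact proof of Theorem~\ref{krieger-thm}, quoting an estimate of the same kind, and sketches the changes needed when $\pi$ is the Fischer cover. Our coding step is closest to those of \cite{macdonald} and \cite{krieger25}; the latter also signals markers by a block with no self-overlap. The pigeonhole count above takes the place of all of these approximations, constructions of subshifts, and entropy-loss estimates. For the related problem of embedding into a sofic shift with no prescribed cover, see \cite{boyle, thomsen, mmw}.

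\section{Conventions and background}\label{conv-sec}

\subsection{Subshifts and sliding block codes}\label{ss-sbc}

Our terminology is that of \cite{lm}. A \emph{subshift} $Z$ is a nonempty closed subset of $\cA^{\Z}$, with $\cA$ finite, such that $\sigma Z = Z$, where $(\sigma z)_i = z_{i+1}$. Its set of blocks is $\cB(Z)$, those of length $n$ form $\cB_n(Z)$, and $h(Z) = \lim_n \frac{1}{n} \log |\cB_n(Z)| \geq 0$. A point fixed by $\sigma^n$ is determined by any $n$ consecutive coordinates, so $q_n(Z) \leq |\cB_n(Z)|$. A \emph{sliding block code} is a shift-commuting map $\psi$ such that $\psi(z)_i$ depends only on the coordinates of $z$ within a fixed distance of $i$. A \emph{factor code} is a surjective one. An injective one is a conjugacy onto its image.

From now on $X$, $Y$, $Z$ and $\pi$ are as in Theorem~\ref{main-thm}; in particular $h(Y) > 0$. We abbreviate $R_n(\pi)$ and $r_n(\pi)$ to $R_n$ and $r_n$. After replacing $X$ by a higher block presentation, which does not change $R_n$, we may assume that $\pi$ acts symbol by symbol and that a sequence belongs to $X$ as soon as all of its $2$-blocks belong to $\cB_2(X)$. Every block of $Y$ then lifts to a block of $X$ of the same length. Since $X$ is mixing, we can fix $g \geq 1$ and, for all $s,t \in \cB_1(X)$, a block $\gamma(s,t)$ of length $g$ with
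\[
s \, \gamma(s,t) \, t \in \cB(X).
\]

\subsection{Markers}\label{ss-mark}

Let $N \geq 1$. Two points of least period less than $N$ have a common period less than $N^2$. Therefore
\begin{equation}\label{agree}
\text{two points of least period less than $N$ that agree on $N^2$ consecutive coordinates are equal.}
\end{equation}

Given a clopen set $F \subset Z$, call $a \in \Z$ a \emph{marker} of $z \in Z$ if $\sigma^a z \in F$. Cutting $\Z$ just to the left of every marker partitions it into intervals, finite or infinite, which we call the \emph{segments} of $z$. The next lemma is a version of Krieger's marker lemma \cite{krieger82}. The proof is the usual greedy one, arranged much as in \cite{krieger25}.

\begin{lemma}\label{marker-lemma}
Let $N \geq 1$, and let $P$ be the set of points of $Z$ of least period less than $N$. There is a clopen set $F \subset Z$ such that, for every $z \in Z$ and every segment $I$ of $z$:
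\begin{enumerate}[label=\textup{(\alph*)}]
    \item $|I| \geq N$;
    \item if $|I| > 2N^2$, then $z$ agrees on $I$ with exactly one point of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the clopen set of points of $Z$ that agree on $[-N^2, N^2]$ with a point of $P$. A point outside $U$ is not in $P$, so it has a clopen neighborhood $C \subset Z$ with $C \cap \sigma^k C = \emptyset$ for $0 < k < N$. Cover $Z \sm U$ by finitely many such sets $C_1, \dots, C_m$, and put
\[
F_0 = \emptyset, \qquad F_j = F_{j-1} \cup \Big( C_j \sm \bigcup_{|k| < N} \sigma^k F_{j-1} \Big), \qquad F = F_m.
\]
By induction, $F_j$ is clopen and $F_j \cap \sigma^k F_j = \emptyset$ for $0 < k < N$. This gives (a).

The sets $\sigma^k F$ with $|k| < N$ cover every $C_j$. So if $z$ has no marker in $(i-N, i+N)$, then $\sigma^i z \in U$, that is, $z$ agrees on $[i-N^2, i+N^2]$ with a point of $P$. For a segment $I = [a,b)$ as in (b), with $a$ or $b$ possibly infinite, this applies to every integer $i \in [a+N, b-N]$. By \eqref{agree}, consecutive values of $i$ give the same point of $P$. The windows $[i-N^2, i+N^2]$ cover $I$, so $z$ agrees with this point on $I$. Uniqueness also follows from \eqref{agree}.
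\end{proof}

\section{Coding}\label{sec-code}

In Section~\ref{ss-stamp} we define stamps and state what we need from them. In Section~\ref{ss-code} we construct $\psi$.

\subsection{Stamps}\label{ss-stamp}

A block is \emph{unbordered} if no nonempty proper prefix of it is also a suffix. Two distinct occurrences of an unbordered block in a sequence cannot overlap.

\begin{defn}
A \emph{stamp} is an unbordered block $\mu \in \cB(Y)$ of length greater than $2g$. The \emph{core} of a block of length greater than $2g$ is what remains after deleting its first $g$ and last $g$ symbols. Given a stamp $\mu$, let $G_n$ be the set of points of $R_n$ in which the core of $\mu$ does not occur.
\end{defn}

Note that $G_n$ is a union of orbits of size $n$. The following proposition is proved in Section~\ref{sec-count}.

\begin{prop}\label{stamp-exist}
Suppose that $q_n(Z) \leq r_n$ for all $n \geq 1$. Then there are a stamp $\mu$, of length $\ell$ say, and an integer $N > L := \ell + 2g$ such that:
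\begin{enumerate}[label=\textup{(\alph*)}]
    \item $q_n(Z) \leq |G_n|$ for $1 \leq n < N$;
    \item $|\cB_n(Z)| \leq |G_{n-L}|$ for $N \leq n \leq 2N^2$.
\end{enumerate}
\end{prop}

\subsection{Encoding and decoding}\label{ss-code}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Assume (ii). Take $\mu, \ell, L, N$ from Proposition~\ref{stamp-exist}, and $P, F$ from Lemma~\ref{marker-lemma}. By Proposition~\ref{stamp-exist} there are injections
\[
c: P \to \bigcup_{n < N} G_n, \qquad\qquad d_n: \cB_n(Z) \to G_{n-L} \quad (N \leq n \leq 2N^2),
\]
where $c$ is defined orbit by orbit so as to commute with $\sigma$. From each orbit in each $R_n$ choose a point $y$ and a preimage $x$ of least period $n$, and set $\lambda(\sigma^i y) = \sigma^i x$. Then $\lambda: \bigcup_n R_n \to X$ commutes with $\sigma$, and $\pi \circ \lambda$ is the identity. Finally, lift $\mu$ to a block $m_1 \dots m_{\ell}$ of $X$.

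\medskip
\noindent\emph{Encoding.} Let $z \in Z$. The \emph{head} of a segment that begins at a marker $a$ is $[a, a+L)$; a segment unbounded to the left has no head. The rest of a segment is its \emph{body}, which is nonempty because $N > L$. Call a segment $I$ \emph{short} if $|I| \leq 2N^2$ and \emph{long} otherwise, and assign to it the periodic point
\[
y^I =
\begin{cases}
\sigma^{-a} d_n(z_I) & \text{if $I = [a, a+n)$ is short,} \\
c(p) & \text{if $I$ is long and $p \in P$ agrees with $z$ on $I$.}
\end{cases}
\]
Lemma~\ref{marker-lemma} shows that $y^I$ is well defined. Let $\psi(z)$ agree with $\lambda(y^I)$ on the body of each segment $I$. Each head $[a, a+L)$ now lies between two symbols already defined, $s = \psi(z)_{a-1}$ and $t = \psi(z)_{a+L}$, and we fill it with
\[
\gamma(s, m_1) \, m_1 \dots m_{\ell} \, \gamma(m_{\ell}, t).
\]
Every $2$-block of $\psi(z)$ is in $\cB_2(X)$, so $\psi(z) \in X$.

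\medskip
\noindent\emph{The map $\psi$ is a sliding block code.} The segments of $\sigma z$ are the intervals $I - 1$, and the point assigned to $I-1$ is $\sigma y^I$, so $\psi$ commutes with $\sigma$. Now let $i$ lie in a segment $I$ of $z$, and put $W = [i - 2N^2, i + 2N^2]$. Since $F$ is clopen, the markers in $W$ are determined by the coordinates of $z$ within a fixed distance of $i$. These markers determine $I \cap W$, whether $I$ is short, and whether and where $i$ lies in a head. If $I$ is short, then $I \subset W$. If $I$ is long, then $|I \cap W| > N^2$, so $z_{I \cap W}$ determines $p$ by \eqref{agree}. In both cases $y^I$ is determined, and hence so is $\psi(z)_i$ when $i$ is in the body. A symbol in a head is determined by its position in the head and by two body symbols within distance $L$.

\medskip
\noindent\emph{Decoding.} Let $y = \pi(\psi(z))$. Then $y$ agrees with $y^I$ on the body of each segment $I$, and $\mu$ occurs in $y$ starting at $a+g$ for each marker $a$. Suppose that $\mu$ had another occurrence. As $\mu$ is unbordered, that occurrence would be disjoint from all the intervals $[a+g, a+g+\ell)$, so its core would be disjoint from all the heads $[a, a + \ell + 2g)$. The core would then lie in the body of a single segment $I$, and so would occur in $y^I$. This is impossible, since $y^I \in \bigcup_n G_n$. Thus $y$ determines the markers of $z$, and with them the segments.

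If $I$ is short, of length $n$, then $y^I$ has period $n - L$, which is the length of the body. If $I$ is long, then $y^I$ has least period less than $N$ and the body has more than $2N^2 - L > N^2$ coordinates, so \eqref{agree} applies. In both cases the restriction of $y$ to the body determines $y^I$. Since $d_n$ and $c$ are injective, $y^I$ determines $z_I$. Hence $y$ determines $z$, and $\pi \circ \psi$ is injective.
\end{proof}

\section{Counting}\label{sec-count}

It remains to prove Proposition~\ref{stamp-exist}. We first show that periodic points and unbordered blocks are plentiful, and then choose the stamp.

\subsection{Periodic points and unbordered blocks}

The following growth rate appears in \cite[Section 4]{macdonald}, where the argument is credited to Meyerovitch. Our proof keeps its idea of closing up a lifted block.

\begin{lemma}\label{growth}
We have $\lim_{n \to \infty} \frac{1}{n} \log r_n = h(Y)$.
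\end{lemma}

\begin{proof}
Let $n > g$. Lift a block $w \in \cB_{n-g}(Y)$ to a block $v$ of $X$, with last symbol $s$ and first symbol $t$, and let $x = (v \, \gamma(s,t))^{\infty} \in X$. Then $\sigma^n x = x$ and $\pi(x)_{[0,n-g)} = w$, so distinct blocks $w$ give distinct points $\pi(x)$. If $\pi(x)$ has least period $n$, then so does $x$, and $\pi(x) \in R_n$. Otherwise $\pi(x)$ has least period at most $n/2$, and $Y$ has at most $n |\cB_{\lfloor n/2 \rfloor}(Y)|$ such points. Therefore
\[
|\cB_{n-g}(Y)| - n |\cB_{\lfloor n/2 \rfloor}(Y)| \leq r_n \leq |\cB_n(Y)|.
\]
Since $h(Y) > 0$, both bounds have exponential growth rate $h(Y)$.
\end{proof}

The next lemma rests on the classical fact that Lyndon words (see \cite[Chapter 5]{lothaire}) are unbordered, whose proof we include.

\begin{lemma}\label{lyndon}
For every $\ell \geq 1$, there are at least $r_{\ell}/\ell$ unbordered blocks in $\cB_{\ell}(Y)$.
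\end{lemma}

\begin{proof}
The set $R_{\ell}$ consists of $r_{\ell}/\ell$ orbits. Each orbit contains exactly $\ell$ blocks of length $\ell$, which are the cyclic rotations of one another, and any one of them determines the orbit. Let $w$ be the lexicographically least. Suppose that $w = v w' = w'' v$ with $v, w', w''$ nonempty. The rotations $w' v$ and $v w''$ are both strictly greater than $w$. But $w' v > w'' v$ gives $w' > w''$, while $v w'' > v w'$ gives $w'' > w'$. So $w$ is unbordered.
\end{proof}

\subsection{Choosing the stamp}

\begin{proof}[Proof of Proposition~\ref{stamp-exist}]
Fix $h(Z) < \alpha < \beta < h(Y)$. By Lemma~\ref{growth} there is $n_0 \geq 1$ such that
\[
|\cB_n(Z)| \leq e^{\alpha n} \quad \text{and} \quad r_n \geq 2 e^{\beta n} \qquad \text{for all } n \geq n_0.
\]
Put $N = \ell^2$ and $L = \ell + 2g$, with $\ell > 2g$ large enough that $N - L \geq n_0$ and $(\beta - \alpha) N \geq \beta L$.

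Call a block of length $\ell - 2g$ \emph{common} if it occurs in some point of $R_n$ for some $n < n_0$, or in more than half of the points of $R_n$ for some $n \leq 2N^2$. A point of $R_n$ contains at most $n$ different blocks of this length. So there are at most $n r_n$ pairs consisting of a point of $R_n$ and such a block occurring in it, and at most $2n$ blocks occur in more than half of the points of $R_n$. The number of common blocks is therefore at most
\[
\sum_{n < n_0} n r_n + \sum_{n \leq 2N^2} 2n \;\leq\; D + 8 \ell^8,
\]
where $D = \sum_{n < n_0} n r_n$ does not depend on $\ell$. Each is the core of at most $|\cB_g(Y)|^2$ blocks in $\cB_{\ell}(Y)$. On the other hand, Lemma~\ref{lyndon} provides at least $e^{\beta \ell}/\ell$ stamps of length $\ell$ once $\ell \geq n_0$. For sufficiently large $\ell$, then, some stamp $\mu$ of length $\ell$ has a core that is not common. For this stamp,
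\[
G_n = R_n \quad (n < n_0), \qquad\qquad |G_n| \geq r_n/2 \geq e^{\beta n} \quad (n_0 \leq n \leq 2N^2).
\]

For $n < n_0$, (a) is now the hypothesis $q_n(Z) \leq r_n$. For $n_0 \leq n < N$, it follows from $q_n(Z) \leq e^{\alpha n} \leq e^{\beta n} \leq |G_n|$. For $N \leq n \leq 2N^2$, the choice of $\ell$ gives $n - L \geq n_0$ and
\[
|\cB_n(Z)| \leq e^{\alpha n} \leq e^{\beta (n-L)} \leq |G_{n-L}|,
\]
which is (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{boyle}
M. Boyle. Lower entropy factors of sofic systems. \emph{Ergodic Theory Dynam. Systems} 3 (1983), 541--557.

\bibitem{krieger82}
W. Krieger. On the subsystems of topological Markov chains. \emph{Ergodic Theory Dynam. Systems} 2 (1982), 195--202.

\bibitem{krieger25}
W. Krieger. On the subsystems of certain sofic shifts. Preprint, arXiv:2507.02717, 2025.

\bibitem{lm}
D. Lind and B. Marcus. \emph{An Introduction to Symbolic Dynamics and Coding}. Cambridge University Press, 1995.

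\bibitem{lothaire}
M. Lothaire. \emph{Combinatorics on Words}. Addison-Wesley, 1983.

\bibitem{macdonald}
S. MacDonald. Encoding subshifts through sliding block codes. \emph{Ergodic Theory Dynam. Systems} 44 (2024), 1609--1628; arXiv:2210.08150.

\bibitem{marcus}
B. Marcus. Sofic systems and encoding data. \emph{IEEE Trans. Inform. Theory} 31 (1985), 366--377.

\bibitem{mmtw}
B. Marcus, T. Meyerovitch, K. Thomsen and C. Wu. Factorizable embeddings and the period of an irreducible sofic shift. Preprint, arXiv:2508.02554, 2025.

\bibitem{mmw}
B. Marcus, T. Meyerovitch and C. Wu. A Krieger embedding theorem for near Markov sofic shifts. Preprint, arXiv:2606.25475, 2026.

\bibitem{shannon}
C. E. Shannon. A mathematical theory of communication. \emph{Bell System Tech. J.} 27 (1948), 379--423, 623--656.

\bibitem{thomsen}
K. Thomsen. On the structure of a sofic shift space. \emph{Trans. Amer. Math. Soc.} 356 (2004), 3557--3619.

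\end{thebibliography}

\end{document}
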